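# The Robin approximation of the Dirichlet–Neumann problem in any dimension and with a Lipschitz interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravina and Leoni obtained the second-order Γ-expansion of the Robin penalization of a mixed Dirichlet–Neumann problem, for planar domains that are flat near the two junction points. We determine the minimal energy up to $o(\varepsilon)$ in every dimension, for every $C^{1,1}$ domain and every Lipschitz interface. The correction is $-\varepsilon/2$ times the integral of the squared flux of the limit solution, cut off at the universal distance $\varepsilon/(4e^{1+\gamma})$ from the interface. We deduce explicit Γ-limits, the exact constants in the convergence rates, and asymptotics for eigenvalues and for the reactive capacitance of a patch.

## 1. Introduction

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded connected open set of class $C^{1,1}$. Let $D\subset\partial\Omega$ be relatively open, with relative boundary $\Sigma\ne\emptyset$. We assume that $\Sigma$ is *Lipschitz*: near each of its points, in suitable Cartesian coordinates $z=(z_1,y,z_N)\in\mathbb R\times\mathbb R^{N-2}\times\mathbb R$,
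$$\Omega=\{z_N>\psi(z_1,y)\},\qquad D=\partial\Omega\cap\{z_1>\phi(y)\},\tag{1.1}$$
with $\psi\in C^{1,1}$ and $\phi$ Lipschitz. For $N=2$ the set $\Sigma$ is finite.

Given $f\in L^2(\Omega)$ and $g\in H^{3/2}(\partial\Omega)$, put
$$\mathcal F_\varepsilon(v)=\int_\Omega\Big(\frac12|\nabla v|^2+fv\Big)+\frac1{2\varepsilon}\int_D(v-g)^2\qquad(v\in H^1(\Omega)),$$
extended by $+\infty$ to $L^2(\Omega)$. Let $u_\varepsilon$ be the minimizer and $E_\varepsilon$ the minimum. Let $u_0$ and $E_0$ be the minimizer and minimum of the first integral under the constraint $v=g$ on $D$.

### Known results

Costabel and Dauge [CD] constructed a complete asymptotic expansion of $u_\varepsilon$ in smooth planar domains. They obtained the sharp orders
$$\|u_\varepsilon-u_0\|_{H^1}=O(\varepsilon^{1/2}),\qquad \|u_\varepsilon-u_0\|_{L^2(D)}=O(\varepsilon|\log\varepsilon|^{1/2}).$$

Gravina and Leoni [GL] treated the data above when $N=2$, $\Sigma$ consists of two points, and $\partial\Omega$ is straight near them. They proved a Γ-expansion giving
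$$E_\varepsilon=E_0-\tfrac18(c_1^2+c_2^2)\,\varepsilon|\log\varepsilon|+\varepsilon\mathcal F_2(u_0)+o(\varepsilon).$$
Here $c_1,c_2$ are the coefficients of the square-root singularities of $u_0$. The term $\mathcal F_2(u_0)$ contains the unevaluated minima $A_i$ of an auxiliary problem in a half-plane.

Guérin, Dolgushev, Bénichou and Voituriez [GDBV] used formal matched asymptotics and the Wiener–Hopf method to find explicit expansions for a flat segment and a flat disk. Grebenkov and Maurette [GM] argue that the logarithm is generic for flat patches in $\mathbb R^3$, and state that a systematic analysis for arbitrary patches is open. For eigenvalues in the case $D=\partial\Omega$, where no logarithm occurs, see Ognibene [O].

### New results

Let $d=\operatorname{dist}(\cdot,\Sigma)$, let $\gamma$ be Euler's constant, and set
$$I(t)=\int_{D\cap\{d>t\}}(\partial_\nu u_0)^2\,d\mathcal H^{N-1},\qquad \kappa=\frac1{4e^{1+\gamma}}.$$

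**Theorem 1.** *Let $N\ge2$ and let $\Sigma$ be Lipschitz. There is $a\in[0,\infty)$ such that*
$$\lim_{t\to0}\big(I(t)-I(st)\big)=a\log s\qquad\text{for all }s>0.\tag{1.2}$$
*In particular $I(t)=(a+o(1))|\log t|$. As $\varepsilon\to0$,*
$$E_\varepsilon=E_0-\frac\varepsilon2\,I(\kappa\varepsilon)+o(\varepsilon),\tag{1.3}$$
$$\int_\Omega|\nabla(u_\varepsilon-u_0)|^2=a\varepsilon+o(\varepsilon),\qquad \int_D(u_\varepsilon-u_0)^2=\varepsilon^2\big(I(\kappa\varepsilon)-a+o(1)\big).\tag{1.4}$$
*Moreover $a=\frac2\pi\mu(\Sigma)$, where $\mu$ is the energy-release measure defined in Section 4.*

**Theorem 2.** *Suppose in addition that the functions $\phi$ in (1.1) are $C^{1,\alpha}$ for some $\alpha>0$. If $N=3$, it suffices that they are $C^{1,\alpha}$ on each closed interval of a finite partition. If $N=2$, there is no condition. Then the coefficient $c$ of the square-root singularity of $u_0$, defined in Section 6, belongs to $L^2(\Sigma)$, and*
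$$a=\frac14\int_\Sigma c^2\,d\mathcal H^{N-2}.$$
*The limit $b=\lim_{t\to0}(I(t)-a|\log t|)$ exists in $\mathbb R$, and*
$$E_\varepsilon=E_0-\frac a2\,\varepsilon|\log\varepsilon|-\frac\varepsilon2\big(b+a(1+\gamma+\log4)\big)+o(\varepsilon).\tag{1.5}$$

Both theorems also hold in the *half-space case*: $\Omega=\mathbb R^N_+$ with $N\ge3$, $D$ bounded, $f$ and $g$ compactly supported, and $H^1$ replaced by the homogeneous space $\dot H^1$. The proofs below cover this case, with all sources supported in one fixed ball.

**Corollary 3.**

(a) *Let $\Omega$ be bounded and $\Sigma$ Lipschitz. Then $(\mathcal F_\varepsilon-E_0)/(\varepsilon|\log\varepsilon|)$ Γ-converges in $L^2(\Omega)$ to the functional equal to $-a/2$ at $u_0$ and $+\infty$ elsewhere. Under the hypotheses of Theorem 2, $(\mathcal F_\varepsilon-E_0)/\varepsilon+\frac a2|\log\varepsilon|$ Γ-converges to the functional equal to $-\frac12(b-a\log\kappa)$ at $u_0$ and $+\infty$ elsewhere.*

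(b) *The constants of [GL] are $A_i=-\frac14(1+\gamma+\log4)\,c_i^2$.*

(c) *Let $\Omega$ be bounded and $\Sigma$ Lipschitz. Let $\lambda_j$ be a simple eigenvalue of the Dirichlet–Neumann Laplacian, with $L^2$-normalized eigenfunction $\varphi$. The corresponding Robin–Neumann eigenvalue satisfies*
$$\lambda_j(\varepsilon)=\lambda_j-\varepsilon\int_{D\cap\{d>\kappa\varepsilon\}}(\partial_\nu\varphi)^2+o(\varepsilon).$$

(d) *For every bounded Lipschitz patch $D\subset\partial\mathbb R^3_+$, the reactive capacitance $\mathcal C_\varepsilon=E_\varepsilon/\pi$ (with $f=0$ and $g=1$ near $\overline D$) satisfies*
$$\mathcal C_\varepsilon=\mathcal C_0-\frac{\varepsilon}{2\pi}I(\kappa\varepsilon)+o(\varepsilon),\qquad\text{and } a>0.$$

Part (d) answers the question raised in [GM]. For the unit disk, $\partial_\nu u_0=\frac2\pi(1-r^2)^{-1/2}$, and (d) gives
$$\mathcal C_\varepsilon=\frac2\pi-\frac{2\varepsilon}{\pi^2}\Big(\log\frac2\varepsilon+1+\gamma\Big)+o(\varepsilon),$$
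which proves the prediction of [GDBV]. We do not claim that $b$ exists for every Lipschitz interface.

The arguments of [CD, GL] start from a decomposition of $u_0$ into singular functions, which is not available at a Lipschitz interface. We use instead the measure $\mu$ generated by inner variations, a version of the Rellich identity or of the $J$-integral of fracture mechanics. The main step is a rigidity lemma (Lemma 7). It shows that positive solutions blow up to the planar square root at $\mu$-almost every point. We never need to know whether $\mu$ is absolutely continuous.

## 2. Uniform estimates

### Reduction

Choose $\tilde g\in H^2(\Omega)$ with $\tilde g=g$ and $\partial_\nu\tilde g=0$ on $\partial\Omega$ [G, Theorem 1.5.1.2]. Put
$$u=u_0-\tilde g,\qquad h=\Delta\tilde g-f,\qquad w_\varepsilon=u_\varepsilon-u_0,\qquad p=-\partial_\nu u=-\partial_\nu u_0\ \text{ on }D.$$
Then $-\Delta u=h$, with homogeneous mixed boundary conditions. Define
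$$\ell(v)=\int_\Omega(hv-\nabla u\cdot\nabla v),\qquad (v,v')_\varepsilon=\int_\Omega\nabla v\cdot\nabla v'+\frac1\varepsilon\int_Dvv'.$$
The function $u$ is $H^2$ away from $\Sigma$, so $\ell(v)=\int_Dpv$ whenever $v$ vanishes near $\Sigma$. Since $\mathcal F_\varepsilon(u_0+v)=E_0+\frac12\|v\|_\varepsilon^2-\ell(v)$, we have
$$(w_\varepsilon,v)_\varepsilon=\ell(v)\ \text{ for all }v,\qquad Q(\varepsilon):=2(E_0-E_\varepsilon)=\ell(w_\varepsilon)=\|w_\varepsilon\|_\varepsilon^2.\tag{2.1}$$
Both $Q(\varepsilon)$ and $I(t)$ are quadratic forms in $h\in L^2$. We write $\|h\|$ for the $L^2$ norm. In this section, constants and smallness thresholds do not depend on $h$.

### Charts and standard facts

For an $L$-Lipschitz function $\phi$ with $\phi(0)=0$, let $D_\phi=\{z_N=0,\ z_1>\phi(y)\}$. Let $\Sigma_\phi$ be its edge and $d_\phi=\operatorname{dist}(\cdot,\Sigma_\phi)$. For $\phi\equiv0$ we write $D_0,\Sigma_0,d_0$.

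Flatten (1.1) and apply Gram–Schmidt to the differential. This gives, for each $x\in\Sigma$, a chart $\Psi_x$ on a ball of fixed radius that takes $(\mathbb R^N_+,D_{\phi_x})$ to $(\Omega,D)$. It satisfies $\Psi_x(0)=x$, and $D\Psi_x(0)$ is orthogonal. The $C^{1,1}$ norms and the constant $L$ are uniform in $x$.

We say that $v\in H^1(B_R^+)$ solves $-\operatorname{div}(A\nabla v)=k$ *relative to* $D_\phi$ if $v=0$ on $D_\phi$ and the weak equation holds for all test functions vanishing on $D_\phi$ and near $\partial B_R$. The function $u(\Psi_x(r\,\cdot))$ solves such a problem, with $A$ symmetric and $\|A-\mathrm{Id}\|_{W^{1,\infty}(B_R^+)}\le C_Rr$.

Write $\Omega(x,r)=\Omega\cap B(x,r)$ and $e(x,r)=\int_{\Omega(x,r)}|\nabla u|^2$. For $x\in\Sigma$ and small $r$ we have $\mathcal H^{N-1}(D\cap B(x,r))\ge r^{N-1}/C$. Hence the Poincaré inequality
$$\int_{\Omega(x,r)}v^2\le Cr^2\int_{\Omega(x,r)}|\nabla v|^2+Cr\int_{D\cap B(x,r)}v^2\tag{2.2}$$
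holds. It holds for all radii in the flat setting.

For $z\in\overline\Omega$ and small $r\le d(z)/4$, the local $H^2$ estimates for the Dirichlet and Neumann problems give
$$r^2\int_{\Omega(z,r)}|D^2u|^2+r\int_{D\cap B(z,r)}p^2\le C\int_{\Omega(z,2r)}(|\nabla u|^2+r^2h^2).\tag{2.3}$$

We also use the following *compactness principle*. Let $v_j$ be solutions bounded in $H^1(B_R^+)$, with $A_j\to A$ and $\phi_j\to\phi$ uniformly and $k_j\to0$ in $L^2$. Then a subsequence converges, strongly in $H^1(B_{R'}^+)$ for $R'<R$, to a solution of $\operatorname{div}(A\nabla v)=0$ relative to $D_\phi$.

Indeed, if $\varphi$ is a test function for $D_\phi$ and $s>0$ is small, then $\varphi(\cdot+se_1)$ is a test function for $D_{\phi_j}$ for large $j$. So the weak limit is a solution. Testing with $\zeta v_j$ and $\zeta v$, for a cutoff $\zeta$, shows that the local energies converge.

### Energy in a tube

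The next lemma uses one-sided translations, as in Savaré [S]. Related scale-invariant Pohozaev estimates for the fractional Laplacian in Lipschitz domains are proved in [CFR].

**Lemma 4.** *Let $v$ solve $-\operatorname{div}(A\nabla v)=k$ in $B_4^+$ relative to $D_\phi$, with $A$ symmetric and $\|A-\mathrm{Id}\|_{W^{1,\infty}}\le\frac12$. Then for all $t>0$,*
$$\int_{B_{3/2}^+\cap\{d_\phi<t\}}|\nabla v|^2\le C(N,L)\,tM,\qquad M=\int_{B_4^+}(|\nabla v|^2+k^2).$$

*Proof.* Take $0\le\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_3$. For small $t$ put $s=2(1+L)t$ and $\tilde v(z)=v(z+s\zeta(z)e_1)$. Then $\tilde v-v$ is a test function.

Let $J(v)=\int(\frac12A\nabla v\cdot\nabla v-kv)$. A change of variables and the bound $\|\tilde v-v\|_2\le Cs\|\nabla v\|_2$ give
$$\frac14\int_{B_4^+}|\nabla(\tilde v-v)|^2\le J(\tilde v)-J(v)\le CtM.\tag{2.4}$$

For $z\in\Sigma_\phi\cap B_2$, the function $\tilde v$ vanishes on the whole flat face of $B_{2t}^+(z)$. We claim that there are $C$ and $t_0$, depending only on $N$ and $L$, such that for $t\le t_0$
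$$\int_{B_t^+(z)}|\nabla v|^2\le2^{-N}\int_{B_{2t}^+(z)}|\nabla v|^2+C\int_{B_{2t}^+(z)}\big(|\nabla(\tilde v-v)|^2+t^2k^2\big).\tag{2.5}$$

If not, rescaling gives solutions $v_j$ in $B_2^+$ with $\int_{B_1^+}|\nabla v_j|^2=1$ and $\int_{B_2^+}|\nabla v_j|^2\le2^N$. Their right-hand sides tend to zero, and along a subsequence their coefficients tend to a constant matrix. By (2.2), $v_j-\tilde v_j\to0$ in $H^1$.

The compactness principle gives a nonzero limit. It has zero trace on the flat face and zero conormal derivative on an open part of that face. Its extension by zero across this part solves a constant-coefficient elliptic equation, so it is analytic and vanishes identically. This contradiction proves (2.5).

Now put
$$\mathcal E(t)=t^{2-N}\int_{\Sigma_\phi\cap B_2}\int_{B_t^+(z)}|\nabla v|^2\,d\mathcal H^{N-2}(z).$$
Integrate (2.5) in $z$, using (2.4) and $\mathcal H^{N-2}(\Sigma_\phi\cap B_t(z))\asymp t^{N-2}$. This gives $\mathcal E(t)\le\frac14\mathcal E(2t)+CtM$ for $t\le t_0$. Since $\mathcal E\le CM$ on $(0,1]$, iteration yields $\mathcal E(t)\le CtM$. Fubini's theorem finishes the proof. ∎

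In the original coordinates, for $x\in\Sigma$, small $r$ and all $t>0$,
$$\frac1t\int_{\Omega(x,r)\cap\{d<t\}}|\nabla u|^2\le C\int_{\Omega(x,5r)}\Big(\frac1r|\nabla u|^2+rh^2\Big).\tag{2.6}$$
Covering $\Sigma$, and summing (2.3) over dyadic layers, we get for small $t$
$$\frac1t\int_{\{d<t\}}|\nabla u|^2+t\int_{\{d>t\}}|D^2u|^2+\big(I(t)-I(2t)\big)+\frac{I(t)}{|\log t|}\le C\|h\|^2.\tag{2.7}$$

### Localization of the energy

Let $\chi(s)=\min\{1,(2-s)_+\}$ and $\chi_t=\chi(d/t)$, and put
$$\tilde I(t)=\int_D(1-\chi_t)p^2=\int_1^2I(st)\,ds.$$

**Lemma 5.** *If $R\ge1$ and $R\varepsilon$ is small, then*
$$\int_\Omega|\nabla w_\varepsilon|^2+\frac1\varepsilon\int_D\big(w_\varepsilon-\varepsilon(1-\chi_\varepsilon)p\big)^2\le C\varepsilon\|h\|^2,\tag{2.8}$$
$$\big|\varepsilon^{-1}Q(\varepsilon)-\varepsilon^{-1}\ell(\chi_{R\varepsilon}w_\varepsilon)-\tilde I(R\varepsilon)\big|\le CR^{-1/2}\|h\|^2,\tag{2.9}$$
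$$\big|\varepsilon^{-1}Q(\varepsilon)-I(\kappa\varepsilon)\big|\le C\|h\|^2.\tag{2.10}$$

*Proof.* Extend $\nu$ to a bounded Lipschitz field and put $P_t=-(1-\chi_t)\,\nu\cdot\nabla u$. Then $P_t=(1-\chi_t)p$ on $D$, and $\|\nabla P_t\|_2^2\le C\|h\|^2/t$ by (2.7).

By (2.2), $\int_{\{d<2\varepsilon\}}v^2\le C\varepsilon^2\|v\|_\varepsilon^2$. Together with (2.7) this gives
$$|\ell(\chi_\varepsilon v)|\le C\sqrt\varepsilon\,\|h\|\,\|v\|_\varepsilon.$$
By (2.1),
$$(w_\varepsilon-\varepsilon P_\varepsilon,v)_\varepsilon=\ell(\chi_\varepsilon v)-\varepsilon\int_\Omega\nabla P_\varepsilon\cdot\nabla v.$$
Hence $\|w_\varepsilon-\varepsilon P_\varepsilon\|_\varepsilon\le C\sqrt\varepsilon\|h\|$, and (2.8) follows.

Next, $Q(\varepsilon)=\ell(\chi_tw_\varepsilon)+\int_DP_tw_\varepsilon$. Testing (2.1) with $P_t$ gives
$$\frac1\varepsilon\int_DP_tw_\varepsilon=\tilde I(t)-\int_\Omega\nabla w_\varepsilon\cdot\nabla P_t.$$
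Taking $t=R\varepsilon$ proves (2.9). Finally,
$$\ell(\chi_\varepsilon w_\varepsilon)=\ell\big(\chi_\varepsilon(w_\varepsilon-\varepsilon P_\varepsilon)\big)+\varepsilon\int_D\chi_\varepsilon(1-\chi_\varepsilon)p^2=O(\varepsilon\|h\|^2).$$
So (2.10) follows from (2.9) with $R=1$ and from (2.7). ∎

## 3. The model problem

Let $U(z)=\operatorname{Im}\sqrt{z_1+iz_N}$, and let $p_*(z_1)=\frac12z_1^{-1/2}$ for $z_1>0$. For $\varphi\in H^1(\mathbb R^N_+)$ with bounded support,
$$-\int_{\mathbb R^N_+}\nabla U\cdot\nabla\varphi=\int_{D_0}p_*\varphi.$$

**Lemma 6.** *There is exactly one $W\in H^1_{\rm loc}(\overline{\mathbb R^N_+})$ such that*
$$\int_{\mathbb R^N_+}\nabla(U+W)\cdot\nabla\varphi+\int_{D_0}W\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N),\tag{3.1}$$
$$\sup_{\rho\ge1}\ \rho^{2-N}\Big(\int_{B_\rho^+}|\nabla W|^2+\int_{D_0\cap B_\rho}\big(W-(1-\chi(z_1))p_*\big)^2\Big)<\infty.\tag{3.2}$$
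*It is independent of $y$. Its trace $w_*(z_1)$ satisfies*
$$\int_0^\infty p_*\big(w_*-p_*\mathbf 1_{(\kappa,\infty)}\big)\,dz_1=0,\tag{3.3}$$
*and this integral converges absolutely.*

The Wiener–Hopf profile used below appears in [GDBV]. We give a self-contained derivation.

*Proof. Uniqueness.* The difference $Z$ of two solutions solves the homogeneous Robin–Neumann problem. By difference quotients and Caccioppoli's inequality, so does $Z'=\partial_{y_j}Z$. Testing with $\varphi Z'$, $\varphi\ge0$, shows that the even extension of $(Z')^2$ is subharmonic. Its mean over $B_\rho$ is $O(\rho^{-2})$ by (3.2), so $Z'=0$.

Thus $Z$ is a planar solution, and its planar energy $\mathcal E(\rho)=\int_{B_\rho^+}|\nabla Z|^2+\int_0^\rho Z^2$ is bounded. The Caccioppoli and Poincaré inequalities on a half-annulus give $\mathcal E(\rho)\le C(\mathcal E(2\rho)-\mathcal E(\rho))$ for $\rho\ge1$. The right-hand side tends to zero, so $Z=0$.

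*A factorization.* For $s\in\mathbb C\setminus(-\infty,0]$ let
$$K(s)=\exp\Big(\frac1\pi\int_0^\infty\frac{\log(1+s\tau)}{1+\tau^2}\,d\tau\Big).$$
Partial fractions and the substitution $\tau\mapsto1/\tau$ give, respectively,
$$\frac{K'(s)}{K(s)}=\frac{s/2-\pi^{-1}\log s}{1+s^2},\qquad K(s)=\sqrt s\,K(1/s).$$
Therefore, uniformly in $\arg s$,
$$K(s)=1+\frac s\pi(1-\log s)+o(|s|)\quad(s\to0),\qquad K(s)\sim\sqrt s\quad(s\to\infty).\tag{3.4}$$
For $\operatorname{Im}s>0$, the logarithmic derivative of $K(s)K(-s)$ is $1/(s+i)$. Hence $K(s)K(-s)=1-is$ there. For real $\xi\neq0$ and $\sigma>0$ this yields
$$K(i\xi)K(-i\xi)=1+|\xi|,\qquad K(-\sigma\pm i0)=\frac{1\pm i\sigma}{K(\sigma)}.\tag{3.5}$$

*Existence.* Put
$$F_+(s)=\frac{\sqrt\pi}{2\sqrt s\,K(s)},\qquad F_-(s)=\frac{\sqrt\pi\,(K(s)-1)}{2s^{3/2}}.$$
These functions are $O(|s|^{-2/3})$ at $0$ and $O(|s|^{-1})$ at infinity. Cauchy's formula on a keyhole contour and (3.5) give $F_\pm(s)=\int_0^\infty\varrho_\pm(\sigma)(s+\sigma)^{-1}d\sigma$, where
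$$\varrho_+(\sigma)=\frac{K(\sigma)}{2\sqrt{\pi\sigma}\,(1+\sigma^2)},\qquad \varrho_-(\sigma)=\frac{1-1/K(\sigma)}{2\sqrt\pi\,\sigma^{3/2}}.$$
Define $w_*(\pm x)=\int_0^\infty e^{-\sigma x}\varrho_\pm(\sigma)\,d\sigma$ for $x>0$. Then $F_\pm$ is the Laplace transform of $w_*(\pm\,\cdot)$, so $\widehat{w_*}(\xi)=F_+(i\xi)+F_-(-i\xi)$. By (3.5),
$$|\xi|\,\widehat{w_*}(\xi)=\frac{\sqrt\pi}{2\sqrt{i\xi}}-F_+(i\xi).$$
The right-hand side is the Fourier transform of $(p_*-w_*)\mathbf 1_{(0,\infty)}$.

In particular $\widehat{w_*}=O(|\xi|^{-3/2})$ at infinity, so both $\widehat{w_*}$ and $|\xi||\widehat{w_*}|^2$ are integrable. The Poisson extension $W$ of $w_*$ to the half-plane is therefore bounded, has finite Dirichlet integral, and satisfies (3.1).

We have $p_*(x)=\int_0^\infty e^{-\sigma x}(2\sqrt{\pi\sigma})^{-1}d\sigma$, and $\varrho_+-(2\sqrt{\pi\sigma})^{-1}$ is bounded. Hence $|w_*(x)-p_*(x)|\le C/x$ for $x>0$. This proves (3.2) and the absolute convergence in (3.3).

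*The constant.* Integrate $K(s)/s^2$ over a keyhole contour with inner radius $\delta$. By (3.4) and (3.5), as $\delta\to0$,
$$\int_\delta^\infty\frac{d\sigma}{\sigma K(\sigma)}=\frac12\int_{-\pi}^\pi\frac{K(\delta e^{i\theta})}{\delta e^{i\theta}}\,d\theta=1-\log\delta+o(1).$$
Also $K\ge1$ on $(0,\infty)$, and $\int_1^\infty\big((\tau^2-\tau)^{-1/2}-\tau^{-1}\big)d\tau=\log4$. By Fubini's theorem and dominated convergence,
$$\int_0^\infty e^{-\delta x}p_*w_*\,dx=\frac14\int_\delta^\infty\frac{d\sigma}{\sqrt{\sigma(\sigma-\delta)}\,K(\sigma)}=\frac14(1+\log4-\log\delta)+o(1).$$
On the other hand,
$$\int_\kappa^\infty e^{-\delta x}p_*^2\,dx=\frac14(-\gamma-\log\kappa-\log\delta)+o(1).$$
Since $-\log\kappa=1+\gamma+\log4$, subtracting gives (3.3). ∎

## 4. The energy-release measure

Let $T(u)=\nabla u\otimes\nabla u-\frac12|\nabla u|^2\mathrm{Id}$. For a compactly supported Lipschitz field $X$ on $\mathbb R^N$ that is tangent to $\partial\Omega$, put
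$$\mathcal S(X)=\int_\Omega\big(T(u):DX-h\,X\cdot\nabla u\big).$$
If $X$ vanishes near $\Sigma$, integration by parts gives $\mathcal S(X)=\int_{\partial\Omega}(X\cdot\nabla u)\,\partial_\nu u=0$. So in general $\mathcal S(X)=\mathcal S(\chi_tX)$, and
$$\mathcal S(X)=\lim_{t\to0}\int_\Omega T(u)X\cdot\nabla\chi_t.\tag{4.1}$$
By (2.7), $|\mathcal S(X)|\le C\|h\|^2\max_\Sigma|X|$. Hence there is a unique vector measure $\boldsymbol\mu$ on $\Sigma$, tangent to $\partial\Omega$, with $\mathcal S(X)=\int X\cdot d\boldsymbol\mu$.

We define $\mu=|\boldsymbol\mu|$. The map $h\mapsto\boldsymbol\mu$ is quadratic, and $\mu(\Sigma)\le C\|h\|^2$.

An *entire solution* is a function $v$ that solves $\Delta v=0$ relative to $D_\phi$ in every $B_R^+$. By Lemma 4, the same construction gives it a Radon vector measure $\boldsymbol\mu_v$ on $\Sigma_\phi$. This measure is *horizontal*, that is, orthogonal to $e_N$. For $U$, formula (4.1) in polar coordinates gives
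$$\boldsymbol\mu_U=\Big(\int_0^\pi\big(\tfrac14\sin^2\tfrac\theta2+\tfrac18\cos\theta\big)d\theta\Big)e_1\,\mathcal H^{N-2}|_{\Sigma_0}=\frac\pi8\,e_1\,\mathcal H^{N-2}|_{\Sigma_0}.\tag{4.2}$$

We need two facts about positive solutions.

*Carleson estimate.* If $z_N=0$ and $v\ge0$ solves $\operatorname{div}(A\nabla v)=0$ in $B_{4r}^+(z)$ relative to $D_\phi$, then
$$\sup_{B_r^+(z)}v\le Cv(z+re_N).\tag{4.3}$$
We recall the standard argument (cf. [DS]). Testing with $\varphi\min\{v/\delta,1\}$ shows that the even extension of $v$ is a subsolution of the reflected equation. Harnack chains give $v(z')\le C(r/z'_N)^qv(z+re_N)$ in $B_{2r}^+(z)$, for some $q>0$. The local maximum principle for subsolutions, with exponent $1/(2q)$, then gives (4.3).

*Boundary Harnack principle* (see [RT, Theorem 1.8]). Let $k$ and $v$ be continuous in a ball centered on $\{z_N=0\}$ and even in $z_N$. Suppose that both vanish on a closed subset of $\{z_N=0\}$ and are positive and harmonic off that set. Then $k/v$ is Hölder continuous up to the boundary in the concentric upper half-ball of half the radius.

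**Lemma 7 (rigidity).** *Let $v\ge0$ be a nonzero entire solution and $\tau$ a horizontal vector. If $\tau\cdot\boldsymbol\mu_v=0$, then $\partial_\tau v\equiv0$. In particular $\boldsymbol\mu_v\ne0$.*

*Proof.* The set $D_\phi$ contains an $(N-1)$-dimensional cone at each point of its closure. By Wiener's criterion, the even extension of $v$ is therefore continuous. It vanishes on $\overline{D_\phi}$ and is positive and harmonic elsewhere. So $\partial_1v\not\equiv0$, and the last assertion follows from the first.

*Step 1: a decaying solution.* For $0\le\eta\in C_c^\infty(\mathbb R^N_+)$, let $G_R\eta$ solve $-\Delta k=\eta$ in $B_R^+$ relative to $D_\phi$, with $k=0$ on $\partial B_R$. If $\operatorname{supp}\eta\subset B_\rho$, then (2.2) gives $\|\nabla G_R\eta\|_2\le C\rho\|\eta\|_2$. So $G_R\eta$ increases to a solution $G\eta$ in $\mathbb R^N_+$ as $R\to\infty$, and $G$ is symmetric.

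Let $\eta_\rho\le C\rho^{-N}$ be a radial bump of mass one in $B(\rho e_N,\rho/4)$. The energy bound, (2.2) and interior estimates give $G_R\eta_\rho\le C\rho^{2-N}$ on this ball. By Harnack's inequality and the maximum principle,
$$G\eta_\rho\le C\rho^{2-N}\,\frac{v}{v(\rho e_N)}\qquad\text{everywhere}.$$

Fix $\eta\not\equiv0$ and let $k=G\eta$. For large $\rho$,
$$k(\rho e_N)=\int\eta_\rho\,G\eta=\int\eta\,G\eta_\rho\le\frac{C\rho^{2-N}}{v(\rho e_N)}.$$
By (4.3) and Harnack's inequality, $k\le Ck(\rho e_N)$ and $v\le Cv(\rho e_N)$ in $\{\rho/2<|z|<3\rho\}$. Caccioppoli's inequality now gives, with $C$ independent of $\rho$,
$$\int_{B_{2\rho}^+\setminus B_\rho^+}|\nabla v||\nabla k|\le C.\tag{4.4}$$

*Step 2: the mixed variation vanishes.* Let $T(v,k)=T(v+k)-T(v)-T(k)$, which is bilinear. Let $\zeta\in C_c^\infty(\mathbb R^N)$. As in (4.1), and with $\chi_t=\chi(d_\phi/t)$,
$$\mathcal B:=\int\big(T(v,k)\tau\cdot\nabla\zeta-\zeta\eta\,\partial_\tau v\big)=\lim_{t\to0}\int\zeta\,T(v,k)\tau\cdot\nabla\chi_t.$$
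We show that $\mathcal B=0$.

Fix $\delta>0$. By the boundary Harnack principle, we can cover $\Sigma_\phi\cap\operatorname{supp}\zeta$ by finitely many small balls $B^j$ of equal radius such that
$$|k-a_jv|\le\delta v\quad\text{in }2B^j$$
for some constants $a_j$. We may assume that the overlap of the balls $2B^j$ is at most $C(N)$. Let $(\theta_j)$ be a subordinate partition of unity near $\Sigma_\phi\cap\operatorname{supp}\zeta$. Since $\tau\cdot\boldsymbol\mu_v=0$, we have $\int\theta_j\zeta\,T(v,v)\tau\cdot\nabla\chi_t\to0$ for each $j$. Hence
$$\mathcal B=\lim_{t\to0}\sum_j\int\theta_j\zeta\,T(v,k-a_jv)\tau\cdot\nabla\chi_t.$$

Cover $\{d_\phi<2t\}\cap\operatorname{supp}\zeta$ by balls $B_{3t}(z)$ with $z\in\Sigma_\phi$, whose doubles have bounded overlap. If $t$ is small and such a ball meets $B^j$, then Caccioppoli's inequality and (2.2) give
$$\int_{B_{3t}^+(z)}|\nabla(k-a_jv)|^2\le\frac{C\delta^2}{t^2}\int_{B_{6t}^+(z)}v^2\le C\delta^2\int_{B_{6t}^+(z)}|\nabla v|^2.$$
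Use Cauchy–Schwarz on each ball, the bound $|\nabla\chi_t|\le1/t$, and Lemma 4. This gives $|\mathcal B|\le C\delta$, with $C$ independent of $\delta$. So $\mathcal B=0$.

*Step 3.* Take $\zeta=1$ on $B_\rho$, supported in $B_{2\rho}$, with $|\nabla\zeta|\le C/\rho$. By Step 2 and (4.4), $|\int\eta\,\partial_\tau v|\le C/\rho\to0$. Since $\eta\ge0$ was arbitrary, $\partial_\tau v=0$. ∎

We apply this under the positivity hypothesis
$$h=0\ \text{ and }\ u>0\quad\text{in }\Omega\cap\{d<r_1\},\ \text{ for some }r_1>0.\tag{P}$$
Given $x\in\Sigma$, $r>0$ and a normalization $m>0$, rescale functions $v$ and measures $\lambda$ by
$$v^{x,r}(z)=\frac{v(\Psi_x(rz))}{m},\qquad \lambda^{x,r}(E)=\frac{\lambda(\Psi_x(rE))}{m^2r^{N-3}}.$$
Vector measures are also multiplied by $D\Psi_x(0)^T$.

**Proposition 8.** *Assume* (P).

(i) *Uniformly in $x\in\Sigma$ and small $r$,*
$$e(x,2r)\le Ce(x,r),\qquad C^{-1}e(x,r)\le r\,\mu(B(x,r))\le Ce(x,r).$$
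*In particular $\mu$ is nonzero and doubling.*

(ii) *Define $m=m(x,r)$ by*
$$\tfrac\pi8\,\mathcal H^{N-2}(\Sigma_0\cap B_1)\,m^2r^{N-3}=\mu(B(x,r)).$$
*For $\mu$-a.e. $x$, after a horizontal rotation of the chart, the following hold as $r\to0$.*

- *The rescaled sets $D$ and $\Sigma$ converge locally to $D_0$ and $\Sigma_0$.*
- *$u^{x,r}\to U$ strongly in $H^1_{\rm loc}(\overline{\mathbb R^N_+})$.*
- *$\mu^{x,r}\rightharpoonup\frac\pi8\mathcal H^{N-2}|_{\Sigma_0}$.*

*Moreover $\frac{d\boldsymbol\mu}{d\mu}(x)$ is the inner unit conormal of $D$ at $x$, that is, the inner normal of its tangent half-hyperplane.*

We call the points in (ii) *regular*.

*Proof.* (i) We have $e(x,r)\asymp r^{N-2}u(\Psi_x(re_N))^2$. The upper bound follows from Caccioppoli's inequality and (4.3), and the lower bound from (2.2), each combined with Harnack's inequality. One more use of Harnack's inequality shows that $e$ is doubling. Then (4.1) and (2.6) give $r\mu(B(x,r))\le Ce(x,r)$.

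Let $x_j\in\Sigma$, $r_j\to0$ and $m_j^2\asymp r_j^{2-N}e(x_j,r_j)$. By doubling and the compactness principle, a subsequence of $u^{x_j,r_j}$ converges strongly in $H^1_{\rm loc}$ to a nonzero entire solution $v\ge0$. The measures $\boldsymbol\mu^{x_j,r_j}$ are locally bounded, and
$$\boldsymbol\mu^{x_j,r_j}\rightharpoonup\boldsymbol\mu_v.\tag{4.5}$$
Indeed, their vertical components tend to zero. For a horizontal field $Y\in C_c^\infty$, insert in $\mathcal S$ the tangent field defined by $X_j(\Psi_{x_j}(r_jz))=D\Psi_{x_j}(r_jz)Y(z)$. The uniform $C^{1,1}$ bounds and the strong convergence show that
$$m_j^{-2}r_j^{3-N}\mathcal S(X_j)\to\int T(v):DY,$$
which proves (4.5).

Suppose that for every $j$ there were $x_j$ and $r_j<j^{-2}$ with $r_j\mu(B(x_j,jr_j))<e(x_j,r_j)/j$. Then (4.5) would give $\boldsymbol\mu_v=0$, contradicting Lemma 7. So for some $j$ we have $e(x,r)\le jr\mu(B(x,jr))$ for all $x$ and all $r<j^{-2}$. Since $e$ is doubling, (i) follows.

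(ii) Write $\boldsymbol\mu=n\mu$. Let $x$ be a $\mu$-Lebesgue point of $n$ at which $n(x)$ is a unit tangent vector, and put $n'=D\Psi_x(0)^Tn(x)$. By (i), the compactness argument above applies with $m=m(x,r)$. So every sequence $r\to0$ has a subsequence along which $u^{x,r}\to v$ and $\mu^{x,r}\rightharpoonup\mu_\infty$. The Lebesgue property and (4.5) give $\boldsymbol\mu_v=n'\mu_\infty$.

By Lemma 7, $v$ is invariant under horizontal translations orthogonal to $n'$. So is its zero set $\overline{D_\phi}$. The graph $\Sigma_\phi$ contains $0$, so it contains the $(N-2)$-plane of these translations and therefore equals it.

Thus the even extension of $v$ is a positive harmonic function in a slit plane, vanishing continuously on the slit. By the square-root map and the Herglotz representation, $v$ is a horizontal rotation of $cU$ for some $c>0$. By (4.2), $n'$ is the inner normal of $D_\phi$ and $\mu_\infty=\frac\pi8c^2\mathcal H^{N-2}|_{\Sigma_\phi}$.

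Since $\mu_\infty(\partial B_1)=0$, our choice of $m$ forces $c=1$. The limit is thus independent of the subsequence. ∎

## 5. Proof of Theorem 1

In Steps 1–3 we assume (P), use the normalization $m=m(x,r)$, and allow constants to depend on $h$.

**Step 1: averaging along the interface.** Fix $R>1$ and a smooth radial function $0\le\vartheta\le1$ that is supported in $B_{4R}$ and equals $1$ on $B_{3R}$. Let $\lambda_t$ be finite signed measures carried by $\overline\Omega\cap\{d\le2Rt\}$. Define
$$\Theta_t(z)=\int_\Sigma\vartheta\Big(\frac{z-x'}t\Big)d\mu(x'),\qquad H_t(x)=\int\frac{\vartheta((z-x)/t)}{\Theta_t(z)}\,d\lambda_t(z).\tag{5.1}$$
If $d(z)\le2Rt$ and $|z-x|<4Rt$, doubling gives $\Theta_t(z)\ge\mu(B(x,t))/C_R$. Together with Fubini's theorem, this yields
$$\lambda_t(\mathbb R^N)=\int_\Sigma H_t\,d\mu,\qquad |H_t(x)|\le C_R\,|\lambda_t^{x,t}|(B_{5R}).\tag{5.2}$$

Suppose that $x$ is regular and that, along a sequence $t\to0$, $\lambda_t^{x,t}$ converges weakly to a measure invariant under translations in $y$. Let $\Lambda$ be the mass of this limit per unit volume in $y$. The rescaled $\Theta_t$ converge locally uniformly to $\frac\pi8\int_{\Sigma_0}\vartheta(z-x')\,d\mathcal H^{N-2}(x')$. Integrating first in $y$, we get along that sequence
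$$H_t(x)\to\frac8\pi\Lambda.\tag{5.3}$$

**Step 2: the flux.** Take $\lambda_t=p^2\mathbf 1_{\{t<d\le Rt\}}\mathcal H^{N-1}|_D$. By (2.3), Proposition 8(i) and (5.2), the functions $H_t$ are uniformly bounded.

At a regular point, (2.3) and the compactness of the trace show that the rescaled fluxes $t\,p^{x,t}$ converge to $p_*$ in $L^2_{\rm loc}(D_0)$. So (5.3) holds with $\Lambda=\frac14\log R$. By dominated convergence, $H_t\to\frac2\pi\log R$ in $L^1(\mu)$. The averaging (5.1) moves mass by at most $4Rt$, and hence
$$p^2\mathbf 1_{\{t<d\le Rt\}}\mathcal H^{N-1}|_D\ \rightharpoonup\ \frac2\pi(\log R)\,\mu.\tag{5.4}$$
This gives (1.2) with $a=\frac2\pi\mu(\Sigma)$.

**Step 3: the boundary layer.** Take $t=\varepsilon$ and
$$\lambda_\varepsilon=-\varepsilon^{-1}\nabla u\cdot\nabla(\chi_{R\varepsilon}w_\varepsilon)\,dz.$$
By (P), its total mass is $\varepsilon^{-1}\ell(\chi_{R\varepsilon}w_\varepsilon)$ for small $\varepsilon$. By (2.8), the measures
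$$\sigma_\varepsilon=\varepsilon^{-1}|\nabla w_\varepsilon|^2dz+\varepsilon^{-2}\big(w_\varepsilon-\varepsilon(1-\chi_\varepsilon)p\big)^2\mathcal H^{N-1}|_D$$
have bounded mass. Put
$$M_\varepsilon(x)=\sup_{r>0}\frac{\sigma_\varepsilon(B(x,r))}{\mu(B(x,r))}.$$
The weak-type maximal inequality for Radon measures [M, Theorem 2.19] gives
$$\mu\{M_\varepsilon>s\}\le C/s.\tag{5.5}$$

For fixed $\rho\ge1$, small $\varepsilon$ and all $x\in\Sigma$,
$$\sigma_\varepsilon^{x,\varepsilon}(B_\rho)\le CM_\varepsilon(x)\,\frac{\mu(B(x,2\rho\varepsilon))}{\mu(B(x,\varepsilon))}.\tag{5.6}$$
The left-hand side is comparable to
$$\int_{B_\rho^+}|\nabla w_\varepsilon^{x,\varepsilon}|^2+\int\Big(w_\varepsilon^{x,\varepsilon}-\varepsilon\big((1-\chi_\varepsilon)p\big)^{x,\varepsilon}\Big)^2,$$
where the second integral is over the part of the rescaled $D$ that lies in $B_\rho$. By (2.3) and Proposition 8(i), the subtracted function is bounded in $L^2$ there, uniformly in $x$ and $\varepsilon$. So (2.2), doubling and (5.2) give
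$$\|w_\varepsilon^{x,\varepsilon}\|_{H^1(B_\rho^+)}\le C_\rho(1+M_\varepsilon(x))^{1/2},\qquad |H_\varepsilon(x)|\le C_R(1+M_\varepsilon(x))^{1/2}.\tag{5.7}$$

Now let $x$ be regular, and let $\varepsilon\to0$ along a sequence for which $M_\varepsilon(x)\le s$. Every weak $H^1_{\rm loc}$ limit of $w_\varepsilon^{x,\varepsilon}$ satisfies (3.1), by (2.1) and Proposition 8(ii). It also satisfies (3.2), because the quotient in (5.6) tends to $(2\rho)^{N-2}$. By Lemma 6, the limit is $W$.

Since $u^{x,\varepsilon}\to U$ strongly, it follows that $\lambda_\varepsilon^{x,\varepsilon}\rightharpoonup-\nabla U\cdot\nabla(\chi(d_0/R)W)\,dz$. So (5.3) holds with
$$\Lambda=\Lambda_R:=\int_0^\infty p_*w_*\,\chi(z_1/R)\,dz_1.$$

Thus, for each $s$, the functions $\mathbf 1_{\{M_\varepsilon\le s\}}(H_\varepsilon-\frac8\pi\Lambda_R)$ are uniformly bounded and tend to zero $\mu$-a.e. By (5.5) and (5.7), for $s\ge1$ the integral of $|H_\varepsilon-\frac8\pi\Lambda_R|$ over $\{M_\varepsilon>s\}$ is at most $C_Rs^{-1/2}$. Letting $\varepsilon\to0$ and then $s\to\infty$ gives
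$$\varepsilon^{-1}\ell(\chi_{R\varepsilon}w_\varepsilon)\to\frac8\pi\Lambda_R\,\mu(\Sigma)=4a\Lambda_R.$$

By (1.2) and the monotonicity of $I$,
$$I(\kappa\varepsilon)-\tilde I(R\varepsilon)\to a\int_1^2\log\frac{sR}\kappa\,ds=4a\int_\kappa^\infty p_*^2\,\chi(z_1/R)\,dz_1.$$
Inserting both limits in (2.9), we obtain
$$\limsup_{\varepsilon\to0}\Big|\frac{Q(\varepsilon)}\varepsilon-I(\kappa\varepsilon)\Big|\le4a\Big|\int_0^\infty p_*\big(w_*-p_*\mathbf 1_{(\kappa,\infty)}\big)\chi(z_1/R)\,dz_1\Big|+CR^{-1/2}.$$
By (3.3), the right-hand side tends to zero as $R\to\infty$. This proves (1.3) under (P).

**Step 4: arbitrary data.** By the maximum principle, (P) holds for every nonzero $h\ge0$ in $C_c^\infty(\Omega)$. Suppose a uniformly bounded family of quadratic forms on $L^2$ tends to zero at all such $h$. By polarization it tends to zero on their linear span, and by density on all of $L^2$. In view of (2.10), this proves (1.3) for every $h$.

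Let $n(x)$ be the inner unit conormal of $D$ where it exists, and $0$ elsewhere. This Borel function does not depend on $h$. Under (P) we have $\boldsymbol\mu=n\mu$ and $\mu=n\cdot\boldsymbol\mu$.

The same principle, with (2.7) and the bound $\mu(\Sigma)\le C\|h\|^2$, now shows two things for every $h$. First, $\boldsymbol\mu=n\,(n\cdot\boldsymbol\mu)$. Second, (5.4) holds with $n\cdot\boldsymbol\mu$ in place of $\mu$. Hence $n\cdot\boldsymbol\mu$ is nonnegative and equals $\mu$. This proves (1.2) with $a=\frac2\pi\mu(\Sigma)$. Summing over dyadic scales gives $I(t)=(a+o(1))|\log t|$.

**Step 5: the norms.** Put
$$Z=\varepsilon^{-1}\int_\Omega|\nabla w_\varepsilon|^2,\qquad Y=\varepsilon^{-2}\int_Dw_\varepsilon^2,\qquad q(\varepsilon)=Q(\varepsilon)/\varepsilon=Y+Z.$$
For $s>0$, (2.1) and Cauchy–Schwarz give
$$Q(s\varepsilon)=(w_\varepsilon,w_{s\varepsilon})_\varepsilon\le(\varepsilon Z+s\varepsilon Y)^{1/2}\,Q(s\varepsilon)^{1/2}.$$
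Hence $(1-1/s)Z\le q(\varepsilon)-q(s\varepsilon)$. By (1.2) and (1.3), the right-hand side tends to $a\log s$. Letting $s\downarrow1$ gives $\limsup Z\le a$, and letting $s\uparrow1$ gives $\liminf Z\ge a$. Together with (1.3), this proves (1.4). ∎

## 6. Proof of Theorem 2

We use a Campanato iteration with values in $L^2(\Sigma)$. Integrals over $\Sigma$ are now taken with respect to $\mathcal H^{N-2}$, and constants may depend on $h$. We may assume $\alpha\le\frac14$.

Let $S$ be the finite set of corners, which is empty unless $N=3$. For small $\rho$ let $\Sigma^\rho=\{x\in\Sigma:\operatorname{dist}(x,S)>\rho\}$.

Flatten both $\psi$ and $\phi$, and apply Gram–Schmidt in the order $y,z_1,z_N$. This gives charts $\Xi_x$, Borel in $x\in\Sigma\setminus S$, with the following properties for some fixed $c_0\in(0,1)$. If $x\in\Sigma^\rho$, then $\Xi_x$ takes $(\mathbb R^N_+,D_0)$ to $(\Omega,D)$ on $B_{c_0\rho}$, and
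$$\Xi_x(0)=x,\qquad |D\Xi_x(z)-O_x|\le C|z|^\alpha,\qquad O_x\text{ orthogonal}.$$
Write $v_x=u\circ\Xi_x$, and for $x\in\Sigma$ put
$$\mathcal N_r(x)^2=r^{1-N}\int_{\Omega(x,4r)}\big(|\nabla u|^2+r^{3/2}h^2\big).$$
By Fubini's theorem and (2.7), $\|\mathcal N_r\|_{L^2(\Sigma)}\le C$.

**Step 1: the coefficient $c$.** For $x\in\Sigma^\rho$ and $r\le c_0\rho$, let $c_r(x)$ attain the minimum in
$$\omega_r(x)^2=\min_{c\in\mathbb R}\ r^{1-N}\int_{B_r^+}|\nabla(v_x-cU)|^2.$$
Then $\omega_r+|c_r|\le C\mathcal N_r$. Let $v$ solve $\Delta v=0$ in $B_r^+$ relative to $D_0$, with $v=v_x$ on the hemisphere. Testing both equations with $v_x-v$ gives
$$r^{1-N}\int_{B_r^+}|\nabla(v_x-v)|^2\le Cr^{2\alpha}\mathcal N_r(x)^2.$$

Expand $v$ in the eigenfunctions of the mixed problem on the hemisphere. The resulting homogeneous solutions are orthogonal for the Dirichlet product on every concentric half-ball. Since $U>0$, it corresponds to the first eigenvalue, which is simple. All other terms therefore have degree at least $\frac12+\beta$, for some $\beta=\beta(N)>0$. Consequently
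$$\omega_{r/2}\le2^{-\beta}\omega_r+Cr^\alpha\mathcal N_r.$$
Fix $0<\sigma<\min\{\alpha,\beta\}$. Iteration gives $\|\omega_r\|_{L^2(\Sigma^\rho)}\le C(r/\rho)^\sigma$.

We also have $|c_r-c_{r'}|\le C\omega_r$ for $r/2\le r'\le r$. So $c_r$ converges, almost everywhere and in each $L^2(\Sigma^\rho)$, to a function $c$. Fatou's lemma gives $c\in L^2(\Sigma)$. Moreover
$$\tilde\omega_r(x)^2:=r^{1-N}\int_{B_r^+}|\nabla(v_x-c(x)U)|^2\quad\text{satisfies}\quad\|\tilde\omega_r\|_{L^2(\Sigma^\rho)}\le C(r/\rho)^\sigma.\tag{6.1}$$

In particular $r^{-1/2}v_x(r\,\cdot)\to c(x)U$ in $H^1(B_1^+)$ for a.e. $x$. This defines the coefficient $c$. In the setting of [GL] its values are their $c_i$, because $\int_{B_r^+}|\nabla v|^2=o(r)$ for every planar $H^2$ function $v$.

**Step 2: one dyadic layer.** Let $\eta(s)=\chi(s/2)-\chi(s)$. This Lipschitz function is supported in $[1,4]$, and $\int_0^\infty\eta(s)\,ds/s=\log2$.

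Apply (5.1) with $R=2$, with $\mathcal H^{N-2}|_\Sigma$ in place of $\mu$, and with $\lambda_t=\eta(d/t)p^2\mathcal H^{N-1}|_D$. Putting $r=20t$ and using (2.3), we get
$$\tilde I(t)-\tilde I(2t)=\int_\Sigma H_t,\qquad0\le H_t\le C\mathcal N_r^2.$$

Let $x\in\Sigma^\rho$ and $r\le c_0\rho$. On $\mathcal A=B_9^+\cap\{z_1>\frac12\}$ consider
$$V(z)=t^{1/2}O_x^T(\nabla u)(\Xi_x(tz))-c(x)\nabla U(z).$$
We have $\|V\|_{L^2(\mathcal A)}\le C(\tilde\omega_r+t^\alpha\mathcal N_r)$, and (2.3) gives $\|V\|_{H^1(\mathcal A)}\le C(\mathcal N_r+|c|)$. The trace inequality gives
$$\|V\|_{L^2(\partial\mathcal A)}^2\le C\|V\|_{L^2(\mathcal A)}\|V\|_{H^1(\mathcal A)}.$$

On $D$ we have $p^2=|\nabla u|^2$, and on $D_0$ we have $|\nabla U|^2=1/(4z_1)$. In the rescaled chart, the weights and the surface element in $H_t(x)$ differ from their flat counterparts by $O(t^\alpha)$. Therefore
$$\Big|H_t-\frac{\log2}4c^2\Big|\le Ct^\alpha(\mathcal N_r+|c|)^2+C(\tilde\omega_r+t^\alpha\mathcal N_r)^{1/2}(\mathcal N_r+|c|)^{3/2}\quad\text{on }\Sigma^\rho.$$
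By Hölder's inequality and (6.1),
$$\int_{\Sigma^\rho}\Big|H_t-\frac{\log2}4c^2\Big|\le C(t/\rho)^{\sigma/2}.\tag{6.2}$$

**Step 3: corners.** Let $N=3$. Weak solutions of the mixed problem with a Lipschitz interface and a source in $L^q$, $q>N/2$, are Hölder continuous up to the boundary (see [GR]). This applies to $u$, which vanishes on $S$. After decreasing $\sigma$, Caccioppoli's inequality gives $e(x_0,\rho)\le C\rho^{1+\sigma}$ for $x_0\in S$.

By Fubini's theorem and (2.6), for $r\le\rho$,
$$\int_{\Sigma\setminus\Sigma^\rho}\mathcal N_r^2\le C(\rho^\sigma+\rho+r^{1/2})\le C\rho^\sigma.$$
The same bound therefore holds for the integral of $H_t$ over $\Sigma\setminus\Sigma^\rho$ and, by Fatou's lemma, for that of $c^2$.

**Step 4: conclusion.** Take $\rho=\sqrt t$. By (6.2) and Step 3,
$$\tilde I(t)-\tilde I(2t)=\frac{\log2}4\int_\Sigma c^2+O(t^{\sigma/4}).$$
Comparison with (1.2) gives $a=\frac14\int_\Sigma c^2$. The errors are summable over $t=2^{-j}$, so $\tilde I(2^{-j})-aj\log2$ converges.

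Since $I$ is monotone, (1.2) holds locally uniformly in $s$. Hence $I(t)-a|\log t|$ converges as $t\to0$. Formula (1.5) now follows from (1.3). ∎

## 7. Proof of Corollary 3

(a) We have $\mathcal F_\varepsilon(v)=E_\varepsilon+\frac12\|v-u_\varepsilon\|_\varepsilon^2$, and $\|\cdot\|_{L^2}\le C\|\cdot\|_\varepsilon$ for $\varepsilon\le1$. Also $u_\varepsilon\to u_0$ in $L^2$. So both rescaled functionals tend to $+\infty$ along any sequence converging to a function other than $u_0$.

At $u_0$, the liminf inequality follows from $\mathcal F_\varepsilon\ge E_\varepsilon$, and $u_\varepsilon$ is a recovery sequence. Theorems 1 and 2 give the values of the limits.

(b) By the definition in [GL] and homogeneity, $A_i=c_i^2\min\mathcal J$, where
$$\mathcal J(v)=\int_{\mathbb R^2_+}|\nabla v|^2+\int_0^1(v^2-2p_*v)+\int_1^\infty(v-p_*)^2.$$
A minimizer exists by [GL]. It satisfies (3.1) and (3.2), so it equals $W$.

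Test (3.1) with $\chi(|z|/\rho)W$ and let $\rho\to\infty$. Since $W$ is bounded and has finite Dirichlet integral, we get $\int|\nabla W|^2=\int_0^\infty(p_*-w_*)w_*$. By (3.3),
$$\mathcal J(W)=-\int_0^\infty p_*\big(w_*-p_*\mathbf 1_{(1,\infty)}\big)=-\int_\kappa^1p_*^2=\frac14\log\kappa.$$

(c) Take $g=0$, and let $\mathcal R_\varepsilon$ and $\mathcal R_0$ be the inverses of the two Laplacians. The quadratic form of $\mathcal R_\varepsilon-\mathcal R_0$ is $h\mapsto Q(\varepsilon)$. By (2.7) and (2.10), this operator has norm $O(\varepsilon|\log\varepsilon|)$. First-order perturbation theory for a simple eigenvalue gives
$$\lambda_j(\varepsilon)^{-1}=\lambda_j^{-1}+\langle(\mathcal R_\varepsilon-\mathcal R_0)\varphi,\varphi\rangle+O(\varepsilon^2\log^2\varepsilon).$$
Apply (1.3) with $h=\lambda_j\varphi$, for which $u=\varphi$, and invert.

(d) The expansion is (1.3) in the half-space case. Choose $\tilde g=1$ near $\overline D$. Then $-u=1-u_0$ near $\Sigma$, so $-u$ satisfies (P). Proposition 8(i) gives $a>0$. ∎
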